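\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}

\begin{document}

\title{Stable soliton molecules of any size\\ in a nonintegrable fluid model via velocity resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the integrable fifth order KdV equation, velocity resonance produces pairs of solitons that travel together but come apart under arbitrarily small perturbations. We prove that the same resonance binds solitons once integrability is broken. For an explicit open set of Hamiltonian coefficients, the general fifth order fluid model has exact $N$-soliton molecules for every $N$, all with the same speed, and they are nonlinearly orbitally stable. The two resonant wave numbers give the repulsive and attractive parts of a Morse potential, and the bond length and binding energy are found in closed form to leading order. Stable molecules of every size occur in all Hamiltonian models that are close to the integrable one but different from it. A second open set of coefficients supports $2^{N-1}$ stable $N$-soliton molecules, most of them asymmetric when $N$ is large.
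\end{abstract}

\maketitle

Bound states of solitons, or soliton molecules, are well established in optical experiments \cite{SPM,Herink}. Lou \cite{Lou} proposed that they form in fluids by velocity resonance, that is, when two different wave numbers give the same soliton speed. He constructed two-soliton molecules and asymmetric solitons for the fifth order Korteweg-de Vries (KdV), Sawada-Kotera (SK) and Kaup-Kupershmidt equations, which approximate a general fluid model. The method has since been applied to many other integrable equations, see for example \cite{YanLou,FPUT}. In these works, stability means that collisions are elastic.

Nonintegrable bound states have a separate history. Gorshkov and Ostrovsky described them by a pair potential built from the soliton tails \cite{GO}. Multi-pulse waves are known to arise from oscillatory tails \cite{BCT,CG}, and also near a pulse that lacks its slowest tail, a so-called orbit flip \cite{SJA,Turaev}. Their stability in conservative equations is a harder question. For the Kawahara equation, double pulses have either real eigenvalues or imaginary ones of negative Krein signature, and the available results are formal or spectral \cite{BC,CP,PS}. For a fourth order Schr\"odinger equation the multi-pulses are spectrally unstable, under hypotheses that can be checked numerically \cite{PA}. Nonlinear stability is known for ground states of fifth order models \cite{Lev}, and for KdV multi-solitons as a family in which each soliton may move separately \cite{MS}. We know of no proof that a multi-pulse of a fifth order KdV equation keeps its shape under all small perturbations. In this letter we give such a proof, for any number of pulses. It rests on a soliton that minimizes the energy locally without any constraint.

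The fluid model of \cite{Lou}, which we treat as an exact equation, is
\begin{equation}
u_t+\left[\alpha u^2+\beta u_{xx}+\epsilon\left(\alpha_1u^3+\gamma_1uu_{xx}+\gamma_2u_x^2+\beta_1u_{xxxx}\right)\right]_x=0,\qquad \epsilon>0. \label{fluid}
\end{equation}
Velocity resonance requires $\beta\beta_1<0$. We take the Hamiltonian case $\gamma_1=2\gamma_2\neq0$. With $-\epsilon\beta_1t$ as the new time, \eqref{fluid} becomes
\begin{equation}
u_t=\left[u_{xxxx}-\sigma u_{xx}-f(u)\right]_x,\qquad f(u)=ru^2-su^3-puu_{xx}-\frac p2u_x^2, \label{model}
\end{equation}
where $\sigma=-\beta/(\epsilon\beta_1)$, $r=-\alpha/(\epsilon\beta_1)$, $s=\alpha_1/\beta_1$ and $p=\gamma_1/\beta_1$. By scaling, $\sigma>0$ and $p\ne0$ can be given any values. Only two invariants remain,
\[
I_1=\frac{s}{p^2}=\frac{\alpha_1\beta_1}{\gamma_1^2},\qquad I_2=\frac{r}{p\sigma}=\frac{\alpha\beta_1}{\beta\gamma_1}.
\]
The integrable fifth order KdV equation is the point $(I_1,I_2)=(\frac1{10},\frac3{10})$.

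A wave $u(x-ct)$ that decays at infinity solves $Pu=f(u)$, where $P=\partial_x^4-\sigma\partial_x^2+c$. It is a critical point of the energy in the moving frame,
\begin{equation}
S(u)=\int\left(\frac12u_{xx}^2+\frac\sigma2u_x^2+\frac c2u^2-\frac p2uu_x^2-\frac r3u^3+\frac s4u^4\right)dx .
\end{equation}
We call the wave \emph{stable} if there is a constant $C$ such that all $\tilde u$ near $u$ in $H^2(\mathbb R)$ satisfy
\begin{equation}
\inf_y\|\tilde u(\cdot+y)-u\|_{H^2}^2\le C\,[S(\tilde u)-S(u)]. \label{stable}
\end{equation}
Equation \eqref{model} is globally well posed in $H^2(\mathbb R)$, and its flow conserves $S$. This is the theorem of Kenig and Pilod \cite{KP}, in the form they state for equations with third order terms. Since $S$ is continuous on $H^2$, \eqref{stable} implies orbital stability: every solution that starts close enough to $u$ stays as close as we please to the translates of $u$ for all time. Only one overall translation is allowed, so all distances inside a molecule are controlled.

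For $0<c<\sigma^2/4$ we can write $P=(\partial_x^2-k^2)(\partial_x^2-\kappa^2)$ with $k>\kappa>0$. The relation
\begin{equation}
c=\sigma k^2-k^4=\sigma\kappa^2-\kappa^4 \label{res}
\end{equation}
is the velocity resonance of \cite{Lou}. In the fifth order KdV and SK equations it pairs one soliton of wave number $k$ with one of wave number $\kappa$, at an arbitrary distance. No third positive wave number has the same speed. Moreover, an arbitrarily small change of $\kappa$ in the two-soliton formula makes the two speeds differ, and the pair then separates. These molecules are therefore not orbitally stable.

To find stable ones, we consider the coefficients
\begin{equation}
\sigma=4+\nu^2,\qquad s=4p-30,\qquad r=3\nu^2+6p-48, \label{coef}
\end{equation}
with $(p,\nu)$ in the region
\begin{equation}
\Omega:\qquad 0<\nu\le2,\qquad \nu(\nu-1)<2p-18<(\nu+1)(\nu+2).
\end{equation}
Define $\ell>-\frac12$ by $\ell(\ell+1)=2p-18$. The last two inequalities then say that $|\nu-\ell|<1$ and $\nu+\ell>0$. The invariants are
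\[
I_1=\frac{4p-30}{p^2},\qquad I_2=\frac3p+\frac{6(p-10)}{p(4+\nu^2)} .
\]
The segment $p=10$ is the integrable equation. Off this segment the map $(p,\nu)\mapsto(I_1,I_2)$ is locally invertible, because $p<15$ in $\Omega$. Thus the following theorem covers an open set of Hamiltonian models.

\begin{theorem}\label{T1}
Take the coefficients \eqref{coef} with $(p,\nu)\in\Omega$, $\nu<2$ and $p\ne10$. For every speed $c\neq4\nu^2$ close enough to $4\nu^2$, Eq.~\eqref{model} has a single soliton $U$ and, for every $N\ge2$, a stable even wave $u_N$ with peaks $x_1<\dots<x_N$. As $c\to4\nu^2$, uniformly in $N$ and $j$,
\begin{gather}
\sup_x\Big|u_N(x)-\sum_{j=1}^N2\sech^2(x-x_j)\Big|\to0,\\
x_{j+1}-x_j=D+o(1),\qquad D=\frac{2}{2-\nu}\ln\frac{16}{\nu\,|\mu_c\,(c-4\nu^2)|},\label{bond}\\
NS(U)-S(u_N)=(N-1)\,\frac{256(2-\nu)(4-\nu^2)}{\nu}\,e^{-2D}\,[1+o(1)],\label{bind}
\end{gather}
where
\begin{equation}
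\mu_c=\frac{2^{\nu-4}(p-10)\,\Gamma(\frac{\nu-\ell-1}2)\Gamma(\frac{\nu+\ell}2)\Gamma(1+\frac\nu2)\Gamma(1-\frac\nu2)}{(2-\nu)\,\Gamma(1+\nu)\Gamma(2+\frac\ell2)\Gamma(\frac{3-\ell}2)}\ne0 . \label{muc}
\end{equation}
\end{theorem}

For example, $p=12$ and $\nu=\frac32$ give the equation
\[
u_t=\left(u_{xxxx}-\tfrac{25}4u_{xx}+12uu_{xx}+6u_x^2+18u^3-\tfrac{123}4u^2\right)_x ,
\]
for which $\mu_c=-\pi/\sqrt2$. Near $c=9$ its molecules have, to leading order, the bond length $D=4\ln[32\sqrt2/(3\pi|c-9|)]$ and the binding energy $\frac{448}3e^{-2D}$ per bond.

The factor $p-10$ in \eqref{muc} shows that the bond disappears in the integrable case. Any small Hamiltonian departure from that case restores it.

\begin{corollary}
If $(I_1,I_2)$ is close enough to $(\frac1{10},\frac3{10})$ but different from it, then \eqref{model} has an interval of speeds, at each of which there are stable $N$-soliton molecules for all $N\ge2$.
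\end{corollary}

Asymmetric molecules appear when the two resonant wave numbers merge and become complex.

\begin{theorem}\label{T2}
Let $\sigma=8$ and $10<p<15$. Let $(c,r,s)$ be close enough to $(16,\,6p-36,\,4p-30)$, with $c>16$. There is an increasing arithmetic progression $D_n$ with the following property. For all large $n$, every $N\ge2$ and every word of length $N-1$ in the two letters $D_n,D_{n+1}$, Eq.~\eqref{model} has a stable $N$-soliton molecule of speed $c$ whose successive bond lengths are those of the word, up to an error that tends to $0$ as $n\to\infty$. Exactly $2^{N-1}-2^{\lfloor N/2\rfloor}$ of these $2^{N-1}$ molecules are asymmetric.
\end{theorem}

The proofs have four parts: the single soliton, its tail, the pair potential, and the assembly of a chain. Below, $C$ and $c_1$ denote positive constants that may change from line to line.

We begin with the single soliton. The function $U_0=2\sech^2x$ obeys $U_0''=4U_0-3U_0^2$ and $U_0'^2=4U_0^2-2U_0^3$. Substitution shows that it solves $Pu=f(u)$ for the coefficients \eqref{coef} and the speed $c=4\nu^2$, where $k=2$ and $\kappa=\nu$. This exact solution is known \cite{KO,KST}. The Hessian of $S$ at $U_0$ is
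\begin{equation}
L=\partial_x^4-\partial_x(4+\nu^2-pU_0)\partial_x+4\nu^2+(96-6\nu^2-8p)U_0+(9p-90)U_0^2. \label{L}
\end{equation}
Its sign at the integrable point is implicit in \cite{MS}. We need it throughout $\Omega$.

\begin{lemma}\label{L1}
For $(p,\nu)\in\Omega$, the operator $L$ is nonnegative and its kernel is spanned by $U_0'$.
\end{lemma}

\begin{proof}
On $x>0$ put $w=U_0''/U_0'=\coth x-3\tanh x$, $\mathcal A=\partial_x-w$ and $\mathcal A^*=-\partial_x-w$. Then
\begin{gather*}
\mathcal A^*\mathcal A=M:=-\partial_x^2+4-6U_0,\qquad \mathcal A^*U_0\mathcal A=-\partial_xU_0\partial_x+8U_0-9U_0^2,\\
\mathcal A\mathcal A^*=-\partial_x^2+4+2\csch^2x-6\sech^2x .
\end{gather*}
Comparison with \eqref{L} gives $L=M^2+(\nu^2-4)M+(12-p)\mathcal A^*U_0\mathcal A$. Hence
\begin{equation}
L=\mathcal A^*T\mathcal A,\qquad T=-\partial_x^2+\nu^2+2\csch^2x-\ell(\ell+1)\sech^2x .
\end{equation}
The operator $T$ is of P\"oschl-Teller type. The equation $T\phi=0$ has the even solution $\phi_2$ and the odd solution $\phi_{-1}$, where
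\[
\phi_j=\tanh^jx\,\sech^\nu x\;{}_2F_1\big(A_j,B_j;j+\tfrac12;\tanh^2x\big),\qquad A_j=\tfrac{j+\nu-\ell}2,\quad B_j=\tfrac{j+\nu+\ell+1}2 .
\]
Gauss's connection formula gives
\begin{equation}
\phi_j\sim\frac{\Gamma(j+\frac12)\Gamma(\nu)}{\Gamma(A_j)\Gamma(B_j)}\,2^{-\nu}e^{\nu x},\qquad x\to+\infty. \label{grow}
\end{equation}
In $\Omega$ we have $-1<A_{-1}<0$, while $A_2$, $B_2$ and $B_{-1}$ are positive. So both solutions are unbounded at infinity.

Let $v\in H^4$ solve $Lv=0$. We may assume that $v$ is even or odd. It is analytic, and all its derivatives are bounded. Put $\phi=\mathcal Av$. From $\mathcal A^*T\phi=0$ we get $T\phi=\mathrm{const}/U_0'$, and boundedness at infinity forces the constant to vanish. Now $\phi$ is meromorphic at $0$ and has a definite parity, so it is a multiple of $\phi_2$ or of $\phi_{-1}$. By \eqref{grow}, $\phi=0$. Therefore $v$ is a multiple of $U_0'$.

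The essential spectrum of $L$ is $[4\nu^2,\infty)$, and the kernel has constant dimension on the connected set $\Omega$. The number of negative eigenvalues is therefore constant on $\Omega$. It is zero at $(p,\nu)=(12,2)$, where $L=M^2$.
\end{proof}

Now keep $p$ and $\sigma$ fixed, and move $\lambda=(c,r,s)$ a small distance $\eta$ from its value $\lambda_0$ above. Fix $b$ with $\nu/2<b<\nu$. Let $X^m$ be the space of even $C^m$ functions whose derivatives up to order $m$ are $O(e^{-b|x|})$. The map $P:X^{m+4}\to X^m$ is invertible, $L-P$ is compact, and $L$ is injective on even functions. So $L$ is invertible as well. The implicit function theorem gives an even soliton $U=U_0+O(\eta)$ in these spaces, smooth in $\lambda$. For each fixed $m$,
\begin{equation}
|U^{(m)}(x)|\le C\theta(x),\qquad \theta(x)=\eta e^{-b|x|}+e^{-2|x|}. \label{theta}
\end{equation}
By Lemma \ref{L1}, the Hessian at $U$ is coercive on even $H^2$ functions, uniformly for small $\eta$. We shall use the elementary inequalities
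\begin{equation}
\theta(x)\theta(y)\le3\theta(x-y),\qquad \int\theta(x)\theta(x-y)\,dx\le C(1+|y|)\theta(y). \label{elem}
\end{equation}

From now on $f$ stands for $f(U)=O(\theta^2)$, and $\hat f(q)=\int e^{qx}f\,dx$. When $k\ne\kappa$,
\begin{equation}
U=G*f,\qquad G(x)=\frac1{k^2-\kappa^2}\left(\frac{e^{-\kappa|x|}}{2\kappa}-\frac{e^{-k|x|}}{2k}\right). \label{green}
\end{equation}
For $\nu<2$, the soliton thus acquires a slow tail $\mu e^{-\kappa|x|}$, which $U_0$ lacks. Its amplitude is
\[
\mu=\frac{\hat f(\kappa)}{2\kappa(k^2-\kappa^2)} .
\]

\begin{lemma}\label{L2}
Let $\nu<2$. Then $\mu$ is smooth in $\lambda$, it vanishes at $\lambda_0$, and $\partial_c\mu(\lambda_0)$ is the number $\mu_c$ in \eqref{muc}. If $p=10$, then at $\lambda_0$ the differential $d\mu$ is a nonzero multiple of $dr-\frac3{20}(16-\nu^2)\,ds$.
\end{lemma}

\begin{proof}
Since $\kappa<2$, integration by parts gives $\int e^{\kappa x}PU_0\,dx=0$. So $f$ may be replaced by $P(U-U_0)=f-PU_0$ in the definition of $\mu$. This function is smooth in $\lambda$, vanishes at $\lambda_0$, and decays at the rate $\min(2,2b)>\nu$. Hence $\mu$ is smooth and $\mu(\lambda_0)=0$. Let a dot denote a derivative in $\lambda$ at $\lambda_0$. Then $\dot U=G*P\dot U$ shows that $\dot U\sim\dot\mu e^{-\nu x}$ as $x\to+\infty$, and this relation may be differentiated in $x$. Also $L\dot U=-\dot cU_0+\dot rU_0^2-\dot sU_0^3$.

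Write $A=A_{-1}$ and $B=B_{-1}$, and set
\[
\phi=C_0\phi_{-1},\qquad C_0=\frac{(2+\nu)2^\nu\,\Gamma(A)\Gamma(B)}{\Gamma(-\frac12)\Gamma(\nu)} .
\]
The even function $\phi/U_0'$ has a double pole without residue at $0$, so it has an odd meromorphic antiderivative. Let $\psi$ be $U_0'$ times this antiderivative. Then $\psi$ is even and smooth, $\mathcal A\psi=\phi$ and $L\psi=0$. By \eqref{grow}, $\psi\sim e^{\nu x}$ together with its derivatives. Put $J_n=\int\psi U_0^n\,dx$. Green's formula for $\int\psi L\dot U\,dx$ gives
\begin{equation}
4\nu(4-\nu^2)\,\dot\mu=-\dot cJ_1+\dot rJ_2-\dot sJ_3 . \label{mudot}
\end{equation}
Direct computation gives
\[
L(2U_0+xU_0')=8(4-\nu^2)U_0+12(p-10)U_0^2,\qquad LU_0=(48-3\nu^2)U_0^2+(4p-60)U_0^3 .
\]
Both right-hand sides are orthogonal to $\psi$. With $Y=J_2/(4-\nu^2)$, it follows that
\begin{equation}
J_1=-\tfrac32(p-10)Y,\qquad J_3=\frac{48-3\nu^2}{60-4p}J_2,\qquad \int\psi U_0''\,dx=4J_1-3J_2=3(16+\nu^2-2p)Y. \label{Js}
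\end{equation}
On the other hand, $U_0'\phi=U_0'\psi'-U_0''\psi$. The substitution $\zeta=\tanh^2x$ therefore gives
\[
\int\psi U_0''\,dx=-\int_0^\infty U_0'\phi\,dx=2C_0\int_0^1\zeta^{-1/2}(1-\zeta)^{\nu/2}\,{}_2F_1(A,B;-\tfrac12;\zeta)\,d\zeta .
\]
For $\operatorname{Re}h>\max(0,A+B-a)$ and $a>0$, termwise integration and Gauss's sum yield
\[
\int_0^1\zeta^{h-1}(1-\zeta)^{a-1}\,{}_2F_1(A,B;h;\zeta)\,d\zeta=\frac{\Gamma(h)\Gamma(a)\Gamma(h+a-A-B)}{\Gamma(h+a-A)\Gamma(h+a-B)} .
\]
Subtract this formula at $a=2+\frac\nu2$ from the one at $a=1+\frac\nu2$. The resulting integral contains $\zeta^h$ and continues analytically to $h=-\frac12$. We obtain
\[
\int\psi U_0''\,dx=\frac{C_0\,\Gamma(-\frac12)\Gamma(1+\frac\nu2)\Gamma(1-\frac\nu2)}{2\,\Gamma(2+\frac\ell2)\Gamma(\frac{3-\ell}2)}\,(16+\nu^2-2p).
\]
Comparison with \eqref{Js} determines $Y$, by continuity where $2p=16+\nu^2$. Since $-1<A<0<B$ and $\ell<3$, we have $Y\neq0$. Both assertions now follow from \eqref{mudot} and \eqref{Js}.
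\end{proof}

We turn to the force between two solitons. Their pair potential at distance $y$ is
\[
V(y)=-\int U(x-y)\,PU(x)\,dx=-(G*g)(y),\qquad g=f*f .
\]
By \eqref{theta} and \eqref{elem}, $g$ and its first two derivatives are $O((1+|y|)\theta(y)^2)$. For any function with this bound and for $0<\operatorname{Re}q<2b$, splitting the integral at $x=y$ gives
\begin{equation}
\int e^{-q|y-x|}g(x)\,dx=e^{-qy}\int e^{qx}g(x)\,dx+O\big(y\theta(y)^2\big),\qquad y\ge1. \label{conv}
\end{equation}
For $g=f*f$ the last integral equals $\hat f(q)^2$.

Let $\nu<2$. Formula \eqref{conv} handles the term of $G$ that contains $\kappa$. For the other term, let $f_0$ and $g_0$ be the values of $f$ and $g$ at $\lambda_0$. Then $f_0=O(e^{-4|x|})$ and $f-f_0=O(\eta e^{-(2+b)|x|}+\eta^2e^{-2b|x|})$, so
\[
g_0=O\big((1+|y|)e^{-4|y|}\big),\qquad g-g_0=O\big(\eta e^{-(2+b)|y|}+\eta^2(1+|y|)e^{-2b|y|}\big).
\]
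Convolution with $e^{-k|x|}$ turns the first function into $\hat f_0(k)^2e^{-ky}+O(ye^{-4y})$. It turns the second into $O(\eta y^2e^{-ky}+\eta^2y^2e^{-2by})$. Comparing \eqref{green} with $U_0\sim8e^{-2x}$, we find $\hat f_0(2)=-32(4-\nu^2)$. Also $k=2+O(\eta)$ and $\kappa=\nu+O(\eta)$. Altogether, for $y\ge1$,
\begin{equation}
V(y)=(k^2-\kappa^2)\left(256\,e^{-ky}-2\kappa\mu^2e^{-\kappa y}\right)+O\big(y^2[\eta e^{-ky}+\theta(y)^2]\big). \label{morse}
\end{equation}
The same argument applies to $g'$ and $g''$, so \eqref{morse} may be differentiated twice. This is a Morse potential. The larger resonant wave number gives a repulsion at short range, and the smaller one gives an attraction at long range.

The next lemma turns a well of $V$ into stable molecules of all sizes. Local minimization has been used to join kinks in fourth order equations \cite{KKV}. Here we cut the profile at its peaks, so that each bond length enters only one term of the energy.

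\begin{lemma}\label{L3}
Consider a sequence of parameter values with $\eta$ small. To each member attach a number $\delta>0$ and one or two lengths $D$, with $\delta\to0$ and $D\to\infty$. Suppose that for each length
\begin{equation}
D\theta(D)^2=o(\delta^2),\qquad \delta^{-2}\sum_{n\ge1}V\big(n(D+\tau)\big)\to W(\tau)\ \text{ in }C^2[-1,1],\qquad W'(0)=0<W''(0). \label{hyp}
\end{equation}
Then, far enough along the sequence, the following holds for every $N\ge2$ and every word $D^{(1)},\dots,D^{(N-1)}$ in these lengths. There is a stable wave $u$ with peaks $x_1<\dots<x_N$ such that, uniformly in $N$ and $j$,
\begin{gather*}
x_{j+1}-x_j=D^{(j)}+o(1),\qquad \sup_x\Big|u-\sum_jU(x-x_j)\Big|=o(\delta),\\
S(u)=NS(U)+\delta^2\sum_{j=1}^{N-1}\,[W_j(0)+o(1)] .
\end{gather*}
Here $W_j$ is the limit belonging to $D^{(j)}$. If the word is a palindrome, $u$ is even about its center.
\end{lemma}

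\begin{proof}
\emph{One bond.} Let $d=D+\tau$ and $Q(x)=\sum_{n\in\mathbb Z}U(x-nd)$. The odd derivatives of $Q$ vanish at $0$ and $d$. Write $\theta_n=\theta(x-nd)$. On $[0,d]$ we have
\begin{equation}
\theta_0\theta_1\le C\theta(D),\qquad \sum_{n\ne0,1}(1+|n|)^2\theta_n\le C\theta(D). \label{small}
\end{equation}
Let $S_d$ denote the energy integral over $[0,d]$, and expand $S_d(Q)$ in products of the translates of $U$. After the periods are unfolded, the products that involve one soliton give $S(U)$. Those that involve two solitons a distance $nd$ apart, and are linear in one of them, give $V(nd)$, because $PU=f$. Every other product contains a factor bounded by $\theta_i^2\theta_j^2$ or by $\theta_i\theta_j\theta_l$, with distinct indices. By \eqref{small}, these products sum to $O(\theta(D)^2)$ pointwise. Similarly, $PQ-f(Q)=O(\theta(D))$. Therefore
\begin{equation}
S_d(Q)=S(U)+\sum_{n\ge1}V(nd)+o(\delta^2),\qquad \|PQ-f(Q)\|_{L^2(0,d)}=o(\delta). \label{per}
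\end{equation}
Use $\xi=Dx/d\in[0,D]$ as the variable. A $\tau$-derivative at fixed $\xi$ costs a factor $O(1+|n|)$ on the $n$th translate. So \eqref{per} also holds with two $\tau$-derivatives.

For $z\in H^2(0,D)$ with $z'(0)=z'(D)=0$, define
\begin{equation}
u(x)=Q(x)-Q(0)+U(0)+\delta z(\xi),\qquad F(\tau,z)=\delta^{-2}\,[S_d(u)-S(U)]. \label{chart}
\end{equation}
Let $H(z)$ be the second variation of $S_D$ at $Q$ for $\tau=0$. We claim that
\begin{equation}
F(\tau,z)=W(\tau)+\tfrac12H(z)+o(1)\quad\text{in }C^2\text{ on }\{|\tau|\le1,\ \|z\|_{H^2}\le1\}. \label{F}
\end{equation}
To see this, expand $S_d$ about $Q$. The constant $U(0)-Q(0)$ and its $\tau$-derivatives have norm $O(D^{1/2}\theta(D))=o(\delta)$. The linear term has no boundary contribution, since $Q'$, $Q'''$ and $z'$ vanish at both ends. By \eqref{per} it is $o(\delta^2)$. In the variable $\xi$, the coefficients of the quadratic term have $\tau$-derivatives of size $O(1/D)$. The cubic and quartic terms are $O(\delta^3)$ by Sobolev's inequality. This proves \eqref{F}.

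The form $H$ is uniformly coercive. Indeed, take $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ on $[0,D/3]$, $\chi_2=1$ on $[2D/3,D]$, and the derivatives are $O(1/D)$. Then $H(z)=H(\chi_1z)+H(\chi_2z)+O(\|z\|_{H^2}^2/D)$. Each $\chi_iz$ extends by reflection to an even $H^2$ function about one endpoint. On its support, $Q$ is $C^1$-close to the soliton centered at that endpoint, whose Hessian is coercive on even functions.

Fix $\tau_0\in(0,1]$ such that $W''>0$ on $[-\tau_0,\tau_0]$. Then $F$ is uniformly convex for $|\tau|\le\tau_0$ and $\|z\|_{H^2}\le1$. On the two half-lines at the ends of the molecule we put $u=U+\delta z$ with $z'(0)=0$, and we subtract $S(U)/2$ in the definition of $F$. There \eqref{F} and coercivity hold with $W=0$ and $\tau=0$.

\emph{The chain.} Place a half-line, the intervals of lengths $D^{(1)},\dots,D^{(N-1)}$, and another half-line end to end. Number these pieces $j=0,\dots,N$. Let $z\in H^2(\mathbb R)$ have zero derivative at the junctions, and let $z_j$ be its restrictions. The pieces \eqref{chart} have equal values and zero slopes at the junctions. So they form a function $u\in H^2(\mathbb R)$, and
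\[
S(u)=NS(U)+\delta^2\sum_jF_j(\tau_j,z_j).
\]
This sum is uniformly convex on the closed, bounded, convex set $K$ defined by $|\tau_j|\le\tau_0$ and $\|z_j\|_{H^2}\le1$ for all $j$. It has a unique minimizer $(\tau,z)$ in $K$.

We show that $e_i=\tau_i^2+\|z_i\|_{H^2}^2$ is $o(1)$, uniformly in $i$ and $N$. Fix a small $a>0$ and put $\omega_j=e^{-a|j-i|}$. Choose a smooth weight $\omega$, constant near the junctions, with $\|\omega/\omega_j-1\|_{C^2}\le Ca$ on the $j$th piece. For small $t>0$, replacing $\tau_j$ by $(1-t\omega_j)\tau_j$ and $z$ by $(1-t\omega)z$ does not increase any $|\tau_j|$ or $\|z_j\|_{H^2}$. The new point thus lies in $K$. Minimality, \eqref{F} and coercivity give
\[
0\ge\sum_jF_j'(\tau_j,z_j)[\omega_j\tau_j,\omega z_j]\ge\sum_j\omega_j\,[c_1e_j-o(1)] .
\]
Since $\sum_j\omega_j$ is bounded independently of $N$, we get $e_i=o(1)$. Hence the minimizer is interior, and the three asymptotic formulas follow, with $x_j$ the junctions of $u$. Uniqueness gives the symmetry for a palindrome.

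\emph{Stability.} Varying $z$ inside the pieces shows that $Pu=f(u)$ on each of them. On a unit interval on either side of $x_j$, the difference $u-U(\cdot-x_j)$ is $o(1)$ in $H^2$. Both functions solve the same equation, so the difference is also $o(1)$ in $H^4$. Since $U''(0)$ is close to $-4$, the derivative $u'$ changes sign at $x_j$, from positive to negative.

Consequently, any $\tilde u$ that tends to $u$ in $H^2$ has critical points $\tilde x_j\to x_j$. Cut $\tilde u$ at these points, and translate it so that $\tilde x_1=x_1$. It then has the form \eqref{chart} with coordinates $(\tilde\tau,\tilde z)\to(\tau,z)$, which eventually lie in $K$. By convexity,
\[
S(\tilde u)-S(u)\ge c_1\delta^2\Delta^2,\qquad \Delta^2=|\tilde\tau-\tau|^2+\|\tilde z-z\|_{H^2}^2 .
\]
So $u$ is a local minimizer of $S$ in $H^2(\mathbb R)$. It is therefore a smooth solution of $Pu=f(u)$ on the whole line. Finally, let $\Psi$ be the piecewise affine map that sends each $\tilde x_j$ to $x_j$ and has slope $1$ on the two end pieces. On every piece, $\tilde u-u\circ\Psi$ and $u\circ\Psi-u$ have $H^2$ norm $O(\Delta)$. Thus $\|\tilde u-u\|_{H^2}=O(\Delta)$, which gives \eqref{stable} with a constant depending on $N$ and $\delta$.
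\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and of the Corollary]
Let $\nu<2$. Take any sequence $\lambda\to\lambda_0$ along which $|\mu|\ge c_1\eta>0$, and set
\[
D=\frac2{2-\nu}\ln\frac{16}{\nu|\mu|},\qquad \delta=e^{-D}.
\]
Then $\eta^2\le Ce^{-(2-\nu)D}$. Hence $\eta D^2\to0$ and, because $2b>\nu$, also $D^2\theta(D)^2=o(\delta^2)$. By \eqref{morse}, $V$ and its first two derivatives are $O(y^2[\eta^2e^{-\kappa y}+e^{-ky}])$. The terms with $n\ge2$ in \eqref{hyp} therefore tend to zero. The term $n=1$ tends to
\[
W(\tau)=256(4-\nu^2)\left(e^{-2\tau}-\frac2\nu e^{-\nu\tau}\right),
\]
and $W'(0)=0<W''(0)$. So Lemma \ref{L3} applies. The sequence was arbitrary, so its conclusion holds for all $\lambda$ near $\lambda_0$ with $|\mu|\ge c_1\eta>0$.

If $p\neq10$ and only $c$ is varied, Lemma \ref{L2} gives $\mu=\mu_c(c-4\nu^2)+O(\eta^2)$ with $\mu_c\ne0$. This proves Theorem \ref{T1}. The binding energy \eqref{bind} comes from the value of $W(0)$.

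For the Corollary, let $(I_1,I_2)=(\frac1{10}+h_1,\frac3{10}+h_2)$. For $\nu=1$ and for $\nu=\frac32$, scale the equation to $p=10$ and $\sigma=4+\nu^2$, and take $c=4\nu^2$. Then $s=10+100h_1$ and $r=3\sigma+10\sigma h_2$. By Lemma \ref{L2}, the linear part of $\mu$ is a nonzero multiple of $2h_2-9h_1$ in the first case, and of $10h_2-33h_1$ in the second. These two forms are independent. So for all small $(h_1,h_2)\ne0$, one of the two choices satisfies $|\mu|>c_1\eta$ with a fixed $c_1$. The inequality persists for nearby speeds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The point $(p,2)$ lies in $\Omega$. Take $b=\frac32$ and fix $\lambda$ near $\lambda_0$ with $c>16$. Now $k=q$ and $\kappa=\bar q$ are complex and close to $2$. Formula \eqref{conv} applies to both terms of $G$ and gives
\[
V(y)=\operatorname{Re}\left(Ze^{-qy}\right)+O(ye^{-3y}),\qquad Z=\frac{\hat f(q)^2}{q(q^2-\bar q^2)},
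\]
again with two derivatives.

Suppose that $Z=0$. Then \eqref{conv}, applied to $U=G*f$, shows that $U$ and its first three derivatives are $O(xe^{-3x})$. But these four functions solve a linear first order system whose matrix tends to one with eigenvalues $\pm q,\pm\bar q$. By Gronwall's inequality, no nonzero solution of such a system decays that fast. Hence $Z\neq0$.

The local minima of $\operatorname{Re}(Ze^{-qy})$ are nondegenerate and form a progression $D_n$ with step $2\pi/|\operatorname{Im}q|$. Take the two lengths $D_n,D_{n+1}$ and $\delta^2=e^{-D_n\operatorname{Re}q}$. Since $\operatorname{Re}q<3$, conditions \eqref{hyp} hold as $n\to\infty$, and Lemma \ref{L3} gives the molecules. A reflection symmetry must permute the $N$ humps, so a symmetric molecule has a palindromic word. The converse is part of Lemma \ref{L3}. There are $2^{\lfloor N/2\rfloor}$ palindromes of length $N-1$.
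\end{proof}

The existence of the even molecules does not depend on the Hamiltonian condition. By \eqref{stable}, the kernel of the Hessian at such a molecule is spanned by its derivative, which is odd. The implicit function theorem in the even part of $H^4$ then continues it to all nearby coefficients of \eqref{fluid}, including those with $\gamma_1\ne2\gamma_2$. Thus, for each $N$, exact $N$-soliton molecules exist on an open set in the full coefficient space. We make no stability claim when $\gamma_1\ne2\gamma_2$.

In summary, the fluid model \eqref{fluid} itself has soliton molecules, with no passage to an integrable approximation. Velocity resonance supplies two decay rates at one speed. When integrability is broken, a single soliton carries both tails, and their competition produces the Morse potential \eqref{morse}. The resulting molecules have a definite bond length and a positive binding energy, contain any number of solitons, and are stable against all small $H^2$ perturbations. Stable asymmetric molecules appear just beyond the point where the two wave numbers merge. As for the fifth order KdV and SK molecules of \cite{Lou}, the wave numbers are of order $\epsilon^{-1/2}$, so our theorems concern Eq.~\eqref{fluid} and do not establish such waves for the Euler equations. Collisions between these molecules, and stability near the SK and Kaup-Kupershmidt points, remain to be studied.

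\end{document}
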